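\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}\newcommand{\vep}{\varepsilon}

\begin{document}
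\title[A short proof of the cover time limit law]
{A short proof of the limit law for the Brownian\\ cover time of the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembo, Rosen and Zeitouni proved that the square root of the Brownian
$\vep$-cover time of the two-dimensional torus, once centered, converges in law
to a randomly shifted Gumbel variable. We give a short proof that uses only
textbook facts on Brownian motion and Gaussian processes. It also identifies the
shift through the critical chaos of the zero-average Gaussian free field.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a standard Brownian motion on $\bT^2=\bR^2/\bZ^2$, and let $\cC_\vep$
be the first time at which no point of $\bT^2$ is farther than $\vep$ from its
path. The law of $\cC_\vep$ does not depend on the starting point, which we take
to be uniform. Put
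\[
 \mathfrak m_\vep:=2|\log\vep|-\tfrac12\log|\log\vep| .
\]
It is shown in \cite{DPRZ} that $\sqrt{2\pi\cC_\vep}/\mathfrak m_\vep\to1$, and
in \cite{BK} that the second term of $\mathfrak m_\vep$ is correct as well.
Tightness on the sphere is proved in \cite{BRZ}. Recently Dembo, Rosen and
Zeitouni obtained the limit law on the torus \cite[Theorem 1.1]{DRZ}. The purpose
of this paper is to give a short and self-contained proof of their theorem.

\begin{theorem}\label{thm:main}
There is a random variable $X_\star$, with $0<X_\star<\infty$ almost surely, such
that
\[
 \lim_{\vep\to0}\bP\big(\sqrt{2\pi\cC_\vep}\le \mathfrak m_\vep+z\big)
 =\bE\exp(-X_\star e^{-2z})\qquad\text{for all }z\in\bR .
\]
\end{theorem}

Thus the limit has the law of $(W_\star+\log X_\star)/2$, where $W_\star$ is an
independent standard Gumbel variable. The proof shows that $X_\star$ is a constant
multiple of the limit $Z$ of the derivative martingale of the zero-average
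Gaussian free field on $\bT^2$, see Lemma \ref{lem:chaos}.

\subsection{Background and earlier work}
Limit laws of this form were first proved for the binary tree
\cite{CLS,DRZtree}. Louidor and Saglietti \cite{LS} treated planar lattice domains
with wired boundary, using an isomorphism theorem and the extremal process of the
discrete free field. Building on their work, Zhou \cite{Zh} treats the discrete
torus, and identifies the shift there with the critical chaos. For Brownian motion
on $\bT^2$, the only earlier proof we know of is that of \cite{DRZ}.

That proof follows excursion counts across concentric annuli, starting from a
large \emph{fixed} scale. At such a scale no loss that grows with $|\log\vep|$ can
be tolerated. Much of the work in \cite{DRZ} therefore goes into the angles of the
excursions, the continuity of their counts in space, and the comparison of
different clocks. We start instead from a \emph{mesoscopic} scale, at which the
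relevant points lie above the barrier by a power of $|\log\vep|$. Crude decoupling
then suffices. All the larger scales are handled at once by a coupling with the
free field.

We use no theorem on cover times, on extremes of log-correlated fields, or on
multiplicative chaos, but we borrow many ideas. Truncation by barriers goes back to
Bramson \cite{Br}. It was developed for limit laws in \cite{Aid,BDZ}, and for cover
times in \cite{BK,BRZ,DRZtree,DRZ}. From these works we also take the repulsion
from the barrier and the counting of clusters rather than points. Decoupling by
skipping scales is used in \cite{DPRZ,BK,BRZ}. Circle local times and their Bessel
structure are used as in Jego \cite{Je1,Je2}. The Poisson approximation is in the
spirit of the Chen--Stein method \cite{AGG}. The barrier estimates combine time
inversion \cite{Wa} with Girsanov's theorem for moving boundaries \cite{No}. The
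coupling rests on the idea of Knight's theorem on orthogonal martingales, which
underlies the limit laws of \cite{PY}. Finally, convergence of the derivative
martingale is well known \cite{DRSV,Po,La}. We include a short proof of the version
we need, in the style of \cite{Ber}.

\subsection{Outline of the proof}
Let $n\approx|\log\vep|$ and $k\approx n^{1/20}$.

\noindent$\bullet$ {\bf Step I.} We perturb the terminal time by an independent
amount of order one. Given the path outside a small disc, the square roots of the
local times on circles well inside it then form a Bessel process, up to a factor
$1+o(1)$ in probabilities.

\noindent$\bullet$ {\bf Step II.} Around an uncovered point this process stays
above a barrier at all radii from $e^{-k}$ down to a large multiple of $\vep$. The
only spatial continuity we need is a deterministic inclusion of annuli.

\noindent$\bullet$ {\bf Step III.} One sharp first moment and one crude bound on
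pairs show that the number of uncovered clusters is approximately Poisson. Its
random parameter is a multiple of an explicit functional $W$ of the local times at
radius $e^{-k}$.

\noindent$\bullet$ {\bf Step IV.} We build a white noise from the increments of
$X$. Its free field approximates the square roots of the local times at radius
$e^{-k}$ to within $o(1)$, so that $W$ becomes a derivative martingale.

\subsection{Structure of the paper}
Section \ref{sec:steps} states four propositions and deduces Theorem
\ref{thm:main} from them. Section \ref{sec:prelim} contains Step I and other
preliminaries. Steps II, III and IV are completed in Sections \ref{sec:trunc},
\ref{sec:moments} and \ref{sec:field}. The one-dimensional barrier estimates are
proved in Appendix \ref{app}.

\subsection{Notation and standard tools}
We write $|x-x'|$ for the distance on $\bT^2$, $B(x,r)$ for the open disc, and
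$\|\cdot\|_p$ for the norm of $L^p(\bP)$. There are three fixed parameters:
$z\in\bR$, $\lambda>0$ and a large integer $K$. We always take $n$ large in terms
of them. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They may
depend on $z,\lambda,K$ and are uniform in everything else. The constants $C,c>0$
are absolute, and $\eta_K$ denotes a quantity that depends only on $K$ and tends to
$0$ as $K\to\infty$. All of these may change from line to line.

Besides the formulas of It\^o, Tanaka and Girsanov, we use the following facts. See
\cite{RY} for (T1)--(T4), \cite{FP} for (T5), and \cite{AT} for (T6).
\begin{itemize}
\item[(T1)] (Skew product.) In the clock $\int|X_s-x|^{-2}ds$, the log-modulus and
the argument of a planar Brownian motion around $x$ are independent linear Brownian
motions.
\item[(T2)] (It\^o, Ray--Knight.) Indexed by local time, the excursions of a linear
Brownian motion below a given level form a Poisson process, independent of the
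excursions above it. Those reaching depth $b$ have rate $1/(2b)$. For a given total
local time at this level, the square roots of the local times below it form a
Bessel process of dimension $0$, that is, a diffusion
$dR=d\beta-\frac1{2R}ds$ absorbed at $0$.
\item[(T3)] (Williams.) A Brownian crossing of an interval of length $b$, from the
last visit to one end until the first visit to the other, is independent of the
preceding path. Its duration $\sigma$ satisfies
$\bE e^{-j^2\sigma/2}=jb/\sinh(jb)$. Brownian motion killed at $0$ and weighted by
its position is the Bessel process of dimension $3$. From $a$, the latter hits
$b<a$ with probability $b/a$.
\item[(T4)] (Burkholder--Davis--Gundy.) A continuous martingale started at $0$
satisfies $\|\cM_\infty\|_p\le Cp\,\|\langle\cM\rangle_\infty\|_p^{1/2}$ for
$p\ge2$.
\item[(T5)] (Kac.) Let $V\ge0$, and let $\tau$ be a constant or a hitting time. If
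$\int_0^\tau V(X_s)ds$ has mean at most $a$ from every starting point, then its
$p$-th moment is at most $p!\,a^p$.
\item[(T6)] (Dudley, Borell--TIS.) Let $\Phi$ be a centered Gaussian field on
$[0,1]^3$ with variances at most $v$ and $\bE(\Phi_a-\Phi_b)^2\le C|a-b|$. Then
$\Phi$ has a continuous version, and $\bP(\max\Phi>C'+u)\le e^{-u^2/2v}$ for
$u\ge0$, where $C'$ depends only on $C$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}: reduction to four estimates}\label{sec:steps}

\subsection{Grid, horizon and circle local times}
Let $n$ be such that $e^n$ is an integer. Put $\delta=e^{-n}$ and $\vep=2\delta$.
Let $\Lambda=(\delta\bZ/\bZ)^2$, and let $Q_x$ be the square of side $\delta$
centered at $x\in\Lambda$. By \emph{level $t$} around $x$ we mean the circle of
radius $r_t:=\delta e^t$. Set
\[
 m=\lceil n-n^{1/20}\rceil,\quad k=n-m,\quad h=k^{1/5},\quad
 \gamma=\tfrac1{200},\quad m^+=m+\log^2n,\quad r^+=r_{m^+}.
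\]
Then $r_m=e^{-k}$ and $\log^2n\ll m^\gamma\ll h\ll k^{1/4}$. Define $T=T_n(z)$ by
\[
 \sqrt{2\pi T}=2n-\tfrac12\log n+z .
\]
We run $X$ until an independent time $\zeta$ with density
$\varphi(s)\propto e^{-|s-T|}$ on $(0,\infty)$. Let $\mu$ be the occupation measure
of $X[0,\zeta]$, so that the support of $\mu$ is the path. For $x\in\Lambda$, let
$(R_t(x))_{t\le m}$ be the continuous nonnegative function with
\begin{equation}\label{eq:R}
 \int_a^bR_t(x)^2\,dt=\int_{\{r_a<|u-x|<r_b\}}\frac{\mu(du)}{|u-x|^2},
 \qquad a<b\le m .
\end{equation}
It exists by (T1), since $R_t(x)^2$ is the local time of $\log(|X-x|/\delta)$ at
$t$. The \emph{height} of $x$ is $y_x:=R_m(x)-2m$.

\subsection{Good points, leaders and their intensity}
For a function $(R_s)_{s\le m}$, consider the barrier event
\[
 \cG_t:=\{R_s>2s+s^\gamma\text{ for all }s\in[t,m]\}.
\]

\begin{definition}
A point $x\in\Lambda$ is
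\begin{itemize}
\item \emph{vacant} if $\mu(B(x,\delta))=0$, that is, if $R_t(x)=0$ for all $t\le0$;
\item \emph{regular} if $X_0,X_\zeta\notin B(x,r^+)$;
\item \emph{typical} if it is regular and $y_x\in[h,2k]$;
\item \emph{good} if it is typical and vacant, and $R(x)\in\cG_K$;
\item \emph{marked} if some point of $Q_x$ is farther than $\vep$ from the support
of $\mu$;
\item a \emph{leader} if it is marked, and there is no marked $x'$ with
$|x'-x|\le r_{3K}$ for which the short vector $x'-x$ is lexicographically negative.
\end{itemize}
\end{definition}

A marked point exists exactly when $\cC_\vep>\zeta$. Marked points are vacant, and
distinct leaders are more than $r_{3K}$ apart. Define
\[
 q(y)=m^{-3}+\min\Big\{1,\frac{(y+2m^\gamma)^+}{m}\Big\},\qquad
 w(y)=q(y)\,e^{-(2m+y)^2/2m}.
\]
We will see that the exponential is the probability of vacancy at height $y$, and
that $q(y)$ is the cost of the barrier. Note that $w(y)\le q(y)e^{-2m-2y}$, and that
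\begin{equation}\label{eq:w}
 w(y)=(1+o(1))\,\frac yn\,e^{-2m-2y}\qquad\text{for }y\in[h,2k].
\end{equation}
Put
\[
 \xi_x=\one\{x\text{ is a good leader}\},\quad
 w_x=w(y_x)\one\{x\text{ is typical}\},\quad
 N=\sum_{x\in\Lambda}\xi_x,\quad W=\sum_{x\in\Lambda}w_x ,
\]
and let $N'\ge N$ be the number of good points. Let $N_x$, $W_x$ and $N'_x$ be the
same sums over the points at distance more than $2r^+$ from $x$.

Let $\cF_{x,t}$ be generated by $X_0$, $X_\zeta$ and the restriction of $\mu$ to the
complement of $B(x,r_t)$. Then $N_x$, $W_x$ and $N_x'$ are measurable with respect
to $\cF_x:=\cF_{x,m^+}$. Since each $w_{x'}$ is at most $2e^{-2m-2h}$, we have
deterministically
\begin{equation}\label{eq:local}
 0\le W-W_x\le Ce^{2\log^2n-2h}=o(1).
\end{equation}
As $We^{-\lambda W}\le1/(e\lambda)$, it follows that
\begin{equation}\label{eq:cutoff}
 \sum_x w_xe^{-\lambda W_x}\le 1/\lambda .
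\end{equation}
The factor $e^{-\lambda W}$ will take the place of a barrier at radii larger than
$e^{-k}$.

\subsection{The four estimates}
The first estimate, proved in Section \ref{sec:trunc}, says that good leaders
detect whether the torus is covered.

\begin{proposition}\label{prop:trunc}
$\bE[e^{-\lambda W};\,\cC_\vep>\zeta,\,N=0]\le\eta_K/\lambda+o(1)$.
\end{proposition}

The next two are proved in Section \ref{sec:moments}.

\begin{proposition}\label{prop:first}
There are $c_K\in[0,\infty)$ and $c_K'\in(0,\infty)$, depending only on $K$, such
that for all $x\in\Lambda$ and all $\cF_x$-measurable $F\in[0,1]$,
\begin{align}
 \big|\bE[\xi_xF]-c_K\bE[w_xF]\big|&\le(\eta_K+o(1))\,\bE[w_xF]+O(e^{-10n}),
 \label{eq:first}\\
 \bE[F;\,x\text{ is good}]&=(c_K'+o(1))\,\bE[w_xF]+O(e^{-10n}).\label{eq:first2}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:pairs}
Let $\Pi$ be the number of ordered pairs of good points with
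$r_{3K}<|x-x'|\le2r^+$. Then $\bE[\Pi e^{-\lambda W}]\le\eta_K/\lambda+o(1)$.
\end{proposition}

The last one is proved in Section \ref{sec:field}, without using the other three.

\begin{proposition}\label{prop:field}
There is a random variable $Z\in(0,\infty)$, whose law does not depend on $z$, such
that $W$ converges in law to $e^{-2z}Z$. Moreover,
\begin{equation}\label{eq:atypical}
 \sum_x\bE[w(y_x);\,x\text{ is regular but not typical}]=o(1).
\end{equation}
\end{proposition}

\subsection{Poisson approximation and the proof of Theorem \ref{thm:main}}
By \eqref{eq:first2} with $F=e^{-\lambda W_x}$, and by \eqref{eq:local},
\begin{equation}\label{eq:Nprime}
 \bE[N'e^{-\lambda W}]=c_K'\,\bE[We^{-\lambda W}]+o(1)=O(1).
\end{equation}
For $\theta\in[0,1]$ put $a=\lambda+c_K\theta$ and $f(\theta)=\bE[\theta^Ne^{-aW}]$.
Then $f(0)=\bE[e^{-\lambda W};N=0]$, $f(1)=\bE e^{-(\lambda+c_K)W}$, and
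\[
 f'(\theta)=\sum_x\bE\big[(\xi_x\theta^{N-1}-c_Kw_x\theta^N)e^{-aW}\big].
\]
We replace both powers of $\theta$ by $\theta^{N_x}$. If $\xi_x=1$ and
$N-1\ne N_x$, then $x$ belongs to a pair counted by $\Pi$. So the first replacement
costs at most $\bE[\Pi e^{-\lambda W}]$. The second costs at most
\[
 c_K\bE\Big[\sum_xw_x(N-N_x)e^{-\lambda W}\Big]
 =c_K\bE\Big[\sum_{x}\xi_{x}(W-W_{x})e^{-\lambda W}\Big]=o(1),
\]
by \eqref{eq:local} and \eqref{eq:Nprime}. For the same reasons, replacing
$e^{-aW}$ by $e^{-aW_x}$ costs $o(1)$. We are left with
$\sum_x\bE[(\xi_x-c_Kw_x)F_x]$, where $F_x=\theta^{N_x}e^{-aW_x}$ is
$\cF_x$-measurable. By \eqref{eq:first}, \eqref{eq:cutoff} and Proposition
\ref{prop:pairs}, we get $|f'|\le\eta_K/\lambda+o(1)$ uniformly on $(0,1)$. Since
$N\ge1$ implies $\cC_\vep>\zeta$, Propositions \ref{prop:trunc} and
\ref{prop:field} now give
\begin{equation}\label{eq:key}
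 \limsup_{n\to\infty}\Big|\bE[e^{-\lambda W};\cC_\vep\le\zeta]
 -\bE\exp\big(-(\lambda+c_K)e^{-2z}Z\big)\Big|\le\eta_K/\lambda .
\end{equation}

The first expectation does not involve $K$. Let $c_\star\in[0,\infty]$ be a limit
point of $(c_K)$. If $c_\star=\infty$, then that expectation tends to $0$, because
$Z>0$. Taking $\lambda=1$, we would get $\bE\exp(-(1+c_K)e^{-2z}Z)\le\eta_K$ for all
$z$ and all large $K$, which is false as $z\to\infty$. So $c_\star<\infty$.

In \eqref{eq:key} let $K\to\infty$ with $c_K\to c_\star$, and then let
$\lambda\to0$, using that $W$ is tight. This gives
$\bP(\cC_\vep\le\zeta)\to\bE\exp(-c_\star e^{-2z}Z)$. The limit is continuous in
$z$, the variable $\zeta-T$ is tight, and $T_n(z')-T_n(z)\to\infty$ for $z'>z$.
Hence
\begin{equation}\label{eq:limit}
 \bP\big(\cC_{2e^{-n}}\le T_n(z)\big)\longrightarrow\bE\exp(-c_\star e^{-2z}Z),
 \qquad z\in\bR .
\end{equation}

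To see that $c_\star>0$, fix $K$ and $z$. By \eqref{eq:Nprime}, $\bE[N'e^{-W}]$ has
a positive limit. We claim that $\bE[(N'e^{-W})^2]=O(1)$. Pairs at distance at most
$r_{3K}$ contribute $O(1)$ by \eqref{eq:Nprime}, and so do the pairs counted by
$\Pi$. By \eqref{eq:first2} with $F=e^{-2n}N_x'e^{-2W_x}$, the other pairs
contribute at most $O(1)\,\bE[WN'e^{-2W}]+o(1)$, which is again $O(1)$ by
\eqref{eq:Nprime}. By Cauchy--Schwarz, $\liminf\bP(N'\ge1)>0$. Good points are
vacant, so $\liminf\bP(\cC_{\delta/2}>\zeta)>0$. If $c_\star$ were $0$, this would
contradict \eqref{eq:limit} with $n+\log4$ and $z-4$ in place of $n$ and $z$.

Finally, $\mathfrak m_\vep=2n-\frac12\log n-\log4+o(1)$ for $\vep=2e^{-n}$. Thus
\eqref{eq:limit} is the theorem with $X_\star=16c_\star Z$, for $2/\vep$ an integer.
The general case follows, since $\cC_\vep$ is monotone in $\vep$ and
$\mathfrak m_{2/(j+1)}-\mathfrak m_{2/j}\to0$. \qed

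\section{Preliminaries: occupation times, barriers and decoupling}\label{sec:prelim}

\subsection{Two crude bounds}
Let $G$ be the mean-zero Green function of $\bT^2$, normalized so that
$-\Delta(G*V)=2\pi(V-\int V)$. It is smooth away from $0$, and $G(u)+\log|u|$ is
smooth near $0$. For bounded $V$, It\^o's formula gives
\begin{equation}\label{eq:ito}
 \pi\int_0^sV(X_u)\,du=\pi s\int V+\int_0^s\nabla(G*V)(X_u)\cdot dX_u
 +(G*V)(X_0)-(G*V)(X_s).
\end{equation}

\begin{lemma}\label{lem:crude}
{\rm(a)} For bounded $V\ge0$, $1\le p\le n$ and $s\in\{3T,\zeta\}$,
\[
 \Big\|\int_0^sV(X_u)\,du\Big\|_p\le Cpn^2\Big(\int V+\delta^2\sup V\Big).
\]
{\rm(b)} The expected number of vacant points is $O(n^2)$. With probability
$1-o(1)$, none of them is within distance $2r^+$ of $\{X_0,X_\zeta\}$.
\end{lemma}

\begin{proof}
(a) Splitting $G$ at radius $\delta$ gives $|G*V|\le Cn(\int V+\delta^2\sup V)$. So
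for constant $s$, the mean in \eqref{eq:ito} is at most
$C(s+n)(\int V+\delta^2\sup V)$ from any starting point. Now use (T5), together with
$T\le n^2$ and $\|\zeta\|_p\le Cn^2$.

(b) Let $\tau$ be the hitting time of $B(x,\delta)$. Up to time $\tau$, the process
$G(X_s-x)-\pi s$ is a martingale. Hence $\bE\tau\le a:=(n+C)/\pi$ from any starting
point. By (T5), $\bE e^{\theta\tau}\le n$ for $\theta=(1-1/n)/a$. Since
$\theta T=2n-\log n+O(1)$, we get $\bP(\tau\ge\zeta-1)=O(n^2e^{-2n})$ from any
starting point. This proves the first claim. Requiring also that $X_0$ or $X_\zeta$
be within $2r^+$ of $x$ gains a factor $C(r^+)^2=o(n^{-2})$. Indeed, $X_0$ is
uniform, the heat kernel at time $1$ is bounded, and $\bP(\zeta<1)\le Ce^{-T}$.
\end{proof}

\subsection{The radial process}
A \emph{free model} at $x$ consists of finitely many independent Brownian motions,
started at deterministic points of level $m$ and stopped at level $m^+$. We define
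$R_t(x)$, $y_x$, vacancy and leaders from the sum of their occupation measures.

By (T1) and (T2), every free model has the following property for each $t\le m$.
Given $(R_s(x))_{t\le s\le m}$, the excursions of the level processes below $t$ form
It\^o's Poisson process, run for local time $R_t(x)^2$. In particular, given
$y_x=y$, the process $R(x)$ has the law $\sP_y$ of a Bessel process of dimension
$0$, started at $R_m=2m+y$ and run as $t$ \emph{decreases}. Moreover,
\begin{equation}\label{eq:extinct}
 \sP_y(R_0=0\mid R_s,\ s\ge t)=e^{-R_t^2/2t},\qquad 0<t\le m.
\end{equation}
Let $\sQ_y=\sP_y(\,\cdot\mid R_0=0)$. We use square brackets for expectations under
these laws. For an integer $j\le m$, define the \emph{weak barrier} event
\[
 \cA_j:=\Big\{\max_{[i,i+1]}R\ge2i-i^\gamma
 \text{ for all integers }i\in[j,m-1]\Big\}\supset\cG_j .
\]
The next lemma is proved in Appendix \ref{app}.

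\begin{lemma}\label{lem:barrier}
{\rm(a)} $\sQ_y(\cA_j)\le Cj^3q(y)$ for all $y\ge-2m$ and $3\le j\le m$.

\noindent{\rm(b)} With $J=\lfloor\log K\rfloor$, we have
$\sQ_y(\cA_J\setminus\cG_K)\le(\eta_K+o(1))\,q(y)$ for $y\in[h,2k]$.

\noindent{\rm(c)} Fix $t\ge3$ and a Borel function $\psi:\bR\to[0,1]$. Uniformly in
$y\in[h,2k]$, the ratio $\sQ_y[\psi(R_t);\cG_t]/q(y)$ converges to a finite
constant, which is positive if $\psi\equiv1$. For such $y$ we also have
$\sQ_y[R_t^2;\cG_t]\le Ct^3q(y)$.
\end{lemma}

\subsection{Decoupling a disc from its exterior}

\begin{lemma}\label{lem:decouple}
Let $x\in\Lambda$ and let $F$ be a random variable with values in $[0,1]$.

\noindent{\rm(a)} Let $H,H'\ge0$ be functions of $\mu|_{B(x,r_m)}$, bounded by
$O(1)$, such that $H$ has mean at most that of $H'$ in every free model. If $F$ is
$\cF_x$-measurable and vanishes unless $x$ is regular, then
\[
 \bE[FH]\le(1+o(1))\,\bE[FH']+O(e^{-10n}).
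\]
{\rm(b)} If $2K\le t\le m$ and $F$ is $\cF_{x,t}$-measurable, then
\[
 \bE[F;\,x\text{ is good}]\le2e^{-2t-t^\gamma}\,\bE F+O(e^{-10n}).
\]
\end{lemma}

When $H$ is a function of $R(x)$, part (a) applies with $H'=\sP_{y_x}[H]$.

\begin{proof}
Put $(u,t)=(m,m^+)$ in case (a), and $u=t-2\log t$ in case (b). Let $b=t-u$ and
$D=B(x,r_t)$. Good points are regular, so in both cases we may assume that $F$
vanishes unless $X_0,X_\zeta\notin D$.

\emph{Changing the clock.} Let $s(\cdot)$ be the right-continuous inverse of the
time spent by $X$ outside $D$. If $\Psi$ is a bounded nonnegative function of finite
paths that vanishes on paths ending in $D$, then
\[
 \int_0^\infty\varphi(s)\Psi(X[0,s])\,ds
 =\int_0^\infty\varphi(s(v))\Psi(X[0,s(v)])\,dv .
\]
By Lemma \ref{lem:crude}(a) with $V=\one_D$ and $p=n$, the time spent in $D$ before
$3T$ exceeds $e^{-k}$ with probability at most $(Cn^3e^{k}(r^+)^2)^n\le e^{-10n}$.
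Off this event, $0\le s(v)-v\le e^{-k}$ for $v\le2T$. For $v>2T$ we always have
$\varphi(s(v))\le\varphi(v)$, and $\bP(\zeta>2T)\le e^{-T}$. Since $\log\varphi$ is
$1$-Lipschitz,
\begin{equation}\label{eq:clock}
 \bE\Psi(X[0,\zeta])=(1+o(1))\,\bE\Psi(X[0,s(\zeta)])+O(e^{-10n}).
\end{equation}
We apply this to both sides of each claim, and work with the horizon $s(\zeta)$.

Cut the path into its successive excursions from level $u$ to level $t$ and the
remaining \emph{outer} pieces. Let $\cH$ be generated by $\zeta$ and the outer
pieces, each parametrized from time $0$. The new clock runs only during outer
pieces. Hence $F$, and the number $\nu$ of excursions completed by time $s(\zeta)$,
are $\cH$-measurable. If $F\ne0$, these $\nu$ excursions contain all visits to
$B(x,r_u)$. By the strong Markov property, given $\cH$ they are independent Brownian
motions stopped at level $t$ and conditioned on their exit points.

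\emph{Removing the exit points.} Call the part of an excursion up to its last visit
to level $u$ its \emph{head}. For an unconditioned excursion, the angular increment
after the head is independent of the head, and its Fourier coefficients are
$jb/\sinh(jb)$, by (T1) and (T3). So given the head, the exit point has density
$1+O(be^{-b})$ with respect to the uniform law. By Bayes' rule, conditioning on the
exit point changes the law of the head by a density that lies within $1\pm Cbe^{-b}$.

(a) From level $m^+$, the path gets to distance $1/4$ from $x$ before reaching level
$m$ with probability at least $1/k$. So each outer piece after the first lasts at
least one unit of time with conditional probability at least $c/k$. A binomial tail
bound shows that there are more than $n^3$ excursions before time $3T$ with
probability at most $e^{-cn^3/k}$. Hence $\bP(\nu>n^3)=O(e^{-10n})$. Here
$b=\log^2n$, so for $\nu\le n^3$ the conditional law of the heads has density
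$1+o(1)$ with respect to their law in a free model. Since $H$ and $H'$ depend only
on the heads, (a) follows.

(b) Let $L$ be the local time at level $u$ of one unconditioned excursion. By (T2),
\[
 \bE[e^{L/2t};\text{ level $0$ is not reached}]
 =\frac{\frac1{2b}}{\frac1{2b}+\frac1{2u}-\frac1{2t}}
 =\Big(1+\frac{b^2}{ut}\Big)^{-1}.
\]
Conditioning on the exit point multiplies this by at most $1+Cb/t^2$. As $K$ is
large we have $b\ge C$, so the result is at most $1$. Taking the product over the
excursions gives $\bE[e^{R_u(x)^2/2t};\,x\text{ is vacant}\mid\cH]\le1$ on
$\{F\neq0\}$. Since $u\ge K$, a good point satisfies
$R_u(x)>2u+u^\gamma\ge2t+t^\gamma/2$, and so $R_u(x)^2/2t\ge2t+t^\gamma$. Markov's
inequality completes the proof.
\end{proof}

\section{Truncation by barriers: Proof of Proposition \ref{prop:trunc}}\label{sec:trunc}

Suppose that there is a marked point but no leader. Then from each marked point we
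can step to another one by a lexicographically negative vector of length at most
$r_{3K}$. Some sequence of such steps closes a cycle. The steps of the cycle add up
to a nonzero vector of $\bZ^2$, so there are at least $1/r_{3K}=e^{n-3K}$ vacant
points. By Lemma \ref{lem:crude}(b), this has probability $o(1)$. By the same lemma,
it therefore suffices to show that
\begin{equation}\label{eq:bad}
 \bE[e^{-\lambda W};\mathcal B]\le\eta_K/\lambda+o(1),
\end{equation}
where $\mathcal B$ is the event that some vacant point at distance more than $2r^+$
from $\{X_0,X_\zeta\}$ is not good.

Let $J=\lfloor\log K\rfloor\le j\le m-1$ and $|x-x'|\le r_j/j$. The annulus around
$x'$ with radii $(1+1/j)r_j$ and $(e-1/j)r_j$ lies between levels $j$ and $j+1$ of
both $x$ and $x'$. Its logarithmic width is at least $1-2/j$, and its points $u$
satisfy $|u-x|\le(1+1/j)|u-x'|$. So by \eqref{eq:R},
\begin{equation}\label{eq:cont}
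 \min_{[j,j+1]}R(x')\le\frac{1+1/j}{\sqrt{1-2/j}}\,\max_{[j,j+1]}R(x)
 \le\Big(1+\frac3j\Big)\max_{[j,j+1]}R(x).
\end{equation}
Put $\cL_j=\cA_{j+1}\cap\{\min_{[j,j+1]}R\le2j-j^\gamma+6\}$ and
$\cG=\cG_K\cap\{R_m-2m\in[h,2k]\}$, and define
\[
 H(R)=\one\{R_0=0\}\,\one_{\cA_J\setminus\cG}
 +\sum_{j=J}^{m-1}j^2e^{-2j}\,\one_{\cL_j}.
\]
We claim that
\begin{equation}\label{eq:H}
 \one_{\mathcal B}\le\sum_{x\text{ regular}}H(R(x)).
\end{equation}
Let $\Lambda_j$ be the set of grid points at distance more than $2r^+-r_j$ from
$\{X_0,X_\zeta\}$. For $j\le m$ all of them are regular. Say that $x$ \emph{fails at}
$j\in[J,m-1]$ if $x\in\Lambda_j$ and $\max_{[j,j+1]}R(x)<2j-j^\gamma$. If no point
fails, then \eqref{eq:H} holds thanks to the first term of $H$. Otherwise, let $j$
be the largest integer at which some point $x$ fails. There are at least
$e^{2j}/j^2$ grid points $x'$ within distance $r_j/j$ of $x$. Each of them belongs
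to $\Lambda_i$ for all $i>j$. So it is regular, and $R(x')\in\cA_{j+1}$ by the choice
of $j$. By \eqref{eq:cont}, $R(x')\in\cL_j$. This proves \eqref{eq:H}.

On $\cL_j$, stop $R$ at the highest level in $[j,j+1]$ at which it is at most
$2j-j^\gamma+6$. By \eqref{eq:extinct}, the conditional probability of $\{R_0=0\}$
is then at least $ce^{-2j+2j^\gamma}$. Hence, by Lemma \ref{lem:barrier}(a),
\[
 \sP_y(\cL_j)\le Ce^{2j-2j^\gamma}\,\sP_y(\cA_{j+1},R_0=0)
 \le Cj^3e^{2j-2j^\gamma}w(y).
\]
Together with Lemma \ref{lem:barrier}(a) and (b), this gives $\sP_y[H]=O(w(y))$ for
all $y$, and $\sP_y[H]\le(\eta_K+o(1))w(y)$ for $y\in[h,2k]$. Now apply Lemma
\ref{lem:decouple}(a) to each term of \eqref{eq:H}, with
$F=e^{-\lambda W_x}\one\{x\text{ is regular}\}$. Typical points contribute at most
$\eta_K/\lambda+o(1)$ by \eqref{eq:cutoff}, and the others contribute $o(1)$ by
\eqref{eq:atypical}. This proves \eqref{eq:bad}. \qed

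\section{First moment and close pairs: Proof of Propositions \ref{prop:first} and \ref{prop:pairs}}\label{sec:moments}

\subsection{First moment: Proof of Proposition \ref{prop:first}}
By Lemma \ref{lem:barrier}(c), $\sP_y(\cG_K,R_0=0)=(c_K'+o(1))w(y)$ for
$y\in[h,2k]$, with $c'_K>0$. Lemma \ref{lem:decouple}(a), used in both directions,
gives \eqref{eq:first2}. In the same way, \eqref{eq:first} follows if we show that,
uniformly over free models and over $y\in[h,2k]$,
\begin{equation}\label{eq:free}
 \big|\bP(R(x)\in\cG_K,\ x\text{ is a leader}\mid y_x=y)-c_Kw(y)\big|
 \le(\eta_K+o(1))\,w(y).
\end{equation}

Whether $x$ is a leader depends only on the paths inside $B(x,r_{4K})$. Condition on
the level processes, and consider those of their excursions below $5K$ that reach
$4K$. Let $\sigma_i$ be the time that the $i$-th one takes to do so, in the clock of
(T1). The angular increments during these descents are Gaussian with variances
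$\sigma_i$. They are independent of each other and of all other angular increments.
Modulo $2\pi$, we may replace them by independent uniform angles, at a cost of at
most $C\sum_ie^{-\sigma_i/2}$ in total variation. After this replacement the
excursions arrive at level $4K$ with independent uniform angles. The conditional
probability that $x$ is a leader is then a function $\rho_K\in[0,1]$ of the
excursions of the level processes below $5K$. By scaling, this function depends
neither on $n$ nor on the free model.

Now condition only on $(R_s(x))_{s\ge5K}$ and on the vacancy of $x$, and write
$r=R_{5K}(x)$. The excursions below $5K$ form It\^o's Poisson process, run for local
time $r^2$ and restricted to the excursions that do not reach $0$. So the
conditional mean of
\[
 \rho_K\,\one\{R_s(x)>2s+s^\gamma\text{ for all }s\in[K,5K]\}
\]
equals $\psi_K(r)$, for a Borel function $\psi_K$ with values in $[0,1]$ that
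depends only on $K$. Dropping the restriction and using (T2) and (T3), we bound the
conditional mean of $\sum_ie^{-\sigma_i/2}$ by
$\frac{r^2}{2K}\cdot\frac K{\sinh K}\le Cr^2e^{-K}$.

Leaders are vacant. Hence the probability in \eqref{eq:free}, divided by
$\sP_y(R_0=0)=w(y)/q(y)$, differs from $\sQ_y[\psi_K(R_{5K});\cG_{5K}]$ by at most
$Ce^{-K}\sQ_y[R_{5K}^2;\cG_{5K}]$. Lemma \ref{lem:barrier}(c) now gives
\eqref{eq:free}, with $\eta_K=CK^3e^{-K}$. \qed

\subsection{Close pairs: Proof of Proposition \ref{prop:pairs}}
Sort the pairs by the integer $j$ for which $r_{j+1}<|x-x'|\le r_{j+2}$. Then
$2K\le j\le m^+$, and for given $x$ and $j$ there are at most $Ce^{2j}$ choices of
$x'$. Put $t=\min\{j,m\}$. The disc $B(x',r_t)$ is disjoint from $B(x,\delta)$ and
is contained in $B(x,r_{j+3})$.

If $j\le m/2$, the variable
\[
 F_{x,j}=e^{-\lambda W_x}\one\{x\text{ is typical and vacant, and }R(x)\in\cG_{j+3}\}
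\]
is therefore $\cF_{x',t}$-measurable. It dominates
$e^{-\lambda W}\one\{x\text{ is good}\}$. By Lemma \ref{lem:decouple}(a), Lemma
\ref{lem:barrier}(a) and \eqref{eq:cutoff}, we have
$\sum_x\bE F_{x,j}\le Cj^3/\lambda+O(e^{-8n})$. By Lemma \ref{lem:decouple}(b) at
$x'$, these pairs contribute at most
\[
 \frac C\lambda\sum_{j\ge2K}j^3e^{-j^\gamma}+o(1)=\frac{\eta_K}\lambda+o(1).
\]
If $j>m/2$, we apply Lemma \ref{lem:decouple}(b) at $x'$ with
$F=\one\{x\text{ is vacant}\}$. By Lemma \ref{lem:crude}(b), these pairs contribute
at most $O(n^3)\exp(2\log^2n-(m/2)^\gamma)+o(1)=o(1)$. \qed

\section{The Gaussian limit: Proof of Proposition \ref{prop:field}}\label{sec:field}

In this section, the subscript $t\ge1$ of $g$, $\Phi$, $Y$ and $M$ refers to the
radius $e^{-t}$. For $x\in\bT^2$, the convolution of $G$ with the uniform law on
$\partial B(x,e^{-t})$ is
\begin{equation}\label{eq:g}
 g_{x,t}(u)=G(u-x)-\log^+\big(e^{-t}/|u-x|\big)+\tfrac\pi2e^{-2t},
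\end{equation}
since both have the same Laplacian and mean zero. Let $\Xi$ be an $\bR^2$-valued
white noise on $\bT^2$, and put
\[
 \Phi_t(x)=\frac1{\sqrt{2\pi}}\int\nabla g_{x,t}\cdot d\Xi,\qquad
 Y_t(x)=2t+\Phi_t(x),\qquad M_t(x)=e^{2t-2Y_t(x)}.
\]
The $\Phi_t(x)$ are the circle averages of the zero-average free field. Integration
by parts shows that $\bE[\Phi_t(x)\Phi_s(x')]$ is the average of $g_{x,t}$ over
$\partial B(x',e^{-s})$. In particular,
\begin{equation}\label{eq:cov}
 \bE\Phi_t(x)^2=t+O(1),\qquad
 \bE(\Phi_t(x)-\Phi_s(x'))^2\le C(|t-s|+e^t|x-x'|).
\end{equation}

\subsection{Coupling with the free field}

\begin{lemma}\label{lem:couple}
For each $n$ there is a coupling of $(X,\zeta)$ and $\Xi$ such that, for all
$x\in\Lambda$ and $x'\in Q_x$,
\[
 \bP\big(|R_m(x)-\sqrt{2\pi T}-\Phi_k(x')|>n^{-1/20}\big)\le e^{-9k}.
\]
\end{lemma}

\begin{proof}
For each grid square $Q$, let $\tau_Q$ be the time at which $X$ has spent time
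$T\delta^2$ in $Q$. Define
\[
 \Xi(Q)=T^{-1/2}\int_0^{\tau_Q}\one_Q(X_s)\,dX_s .
\]
For any vectors $v_Q\in\bR^2$, the sum $\sum_Qv_Q\cdot\Xi(Q)$ is the terminal value
of a continuous martingale whose total bracket is the \emph{constant}
$\delta^2\sum_Q|v_Q|^2$. It is therefore centered Gaussian with this variance. So
the $\Xi(Q)$ have the joint law of the masses of a white noise, and we extend them
to a white noise $\Xi$ using extra randomness.

We first show that $\mu(Q)$ is close to $T\delta^2$. For $V=\delta^{-2}\one_{Q_x}$ we
have $|G*V|\le Cn$ and $|\nabla(G*V)(u)|\le C/(|u-x|+\delta)$. By Lemma
\ref{lem:crude}(a), the bracket at time $\zeta$ of the martingale in \eqref{eq:ito}
has $L^k$-norm at most $Ckn^3$. By (T4), and since $\|\zeta-T\|_k\le Ck$,
\begin{equation}\label{eq:cell}
 \|\delta^{-2}\mu(Q)-T\|_k\le C(kn)^{3/2}.
\end{equation}

Now let $g=g_{x,k}$ and $v=\nabla g$. Let $\bar v$ be equal on each grid square $Q$
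to the average $v_Q$ of $v$ over $Q$. By \eqref{eq:g} and Tanaka's formula,
\[
 R_m(x)^2=2\pi\zeta+2\int_0^\zeta v(X_s)\cdot dX_s+2g(X_0)-2g(X_\zeta).
\]
Hence
$\frac12\big(R_m(x)^2-2\pi T-2\sqrt{2\pi T}\,\Phi_k(x')\big)=E_1+E_2+E_3$, where
\begin{align*}
 E_1&=\pi(\zeta-T)+g(X_0)-g(X_\zeta),\\
 E_2&=\int_0^\zeta(v-\bar v)(X_s)\cdot dX_s
      +\sqrt T\int(\bar v-\nabla g_{x',k})\cdot d\Xi,\\
 E_3&=\sum_Q\int_0^\infty\one_Q(X_s)\,
      (\one_{s\le\zeta}-\one_{s\le\tau_Q})\,v_Q\cdot dX_s .
\end{align*}
Clearly $\|E_1\|_k\le Ck$. The field $v$ is bounded by $Ce^k$, and off the circle
$\partial B(x,e^{-k})$ its derivative is bounded by $Ce^{2k}$. So
$\int|v-\bar v|^2\le Ce^{4k}\delta$. By Lemma \ref{lem:crude}(a), (T4) and
\eqref{eq:cov}, it follows that $\|E_2\|_k=o(1)$. Finally, $E_3$ is the terminal
value of a martingale with total bracket $\sum_Q|v_Q|^2\,|\mu(Q)-T\delta^2|$. Since
$\delta^2\sum_Q|v_Q|^2\le\int|v|^2\le Ck$, we get from \eqref{eq:cell} and (T4) that
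\[
 \|E_3\|_k\le Ck\,\big(k\,(kn)^{3/2}\big)^{1/2}=Ck^{9/4}n^{3/4}\le Cn^{7/8}.
\]
By Markov's inequality and a Gaussian tail bound, we have
$|E_1+E_2+E_3|\le n^{9/10}$ and $|\Phi_k(x')|\le k^2$ outside an event of probability
$e^{-9k}$. In that case $R_m(x)^2=(\sqrt{2\pi T}+\Phi_k(x'))^2+O(n^{9/10})$. Taking
square roots leaves an error $O(n^{-1/10})$.
\end{proof}

\subsection{The derivative martingale}

\begin{lemma}\label{lem:chaos}
Let $k\to\infty$ through the reals, with $h=k^{1/5}$. Then $h\int M_k\to0$ and
$\int Y_k^+M_k\to Z$ in probability, where $0<Z<\infty$ almost surely.
\end{lemma}

\begin{proof}
Split $\bT^2$ into squares of side $1/10$. Fix one of them, $S$, with center $x_S$.
Until the last paragraph of the proof, all integrals are over $S$ and all subscripts
are at least $2$. Subtracting a random constant from $\Phi$ preserves the two
convergence claims and multiplies the limit by a positive factor. So we replace
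$\Phi_t(x)$ by $\Phi_t(x)-\Phi_1(x_S)$.

For $t\ge s$, the function $g_{x,t}-g_{x,s}$ is constant outside $B(x,e^{-s})$, and
$\partial B(x_S,e^{-1})$ lies outside this disc. It follows from \eqref{eq:g} that
$(\Phi_t(x)-\Phi_s(x))_{t\ge s}$ is a standard Brownian motion, independent of the
values of $\Phi$ on all circles that avoid $B(x,e^{-s})$. Consequently,
$\bE M_t(x)$ does not depend on $t$ and lies in $[c,C]$. Under the law tilted by
$M_t(x)$, the process $Y(x)$ on $[2,t]$ is a driftless Brownian motion. Its starting
value is Gaussian, with bounded mean and with variance in $[c,C]$. Therefore
\[
 D^b_{s,l}(x):=(Y_l(x)-b)\,M_l(x)\,\one\{Y_t(x)>b\text{ for all }t\in[s,l]\}
\]
has conditional mean $D^b_{s,s}(x)$, given the circles that avoid $B(x,e^{-s})$. If
$b\ge0$, and either $s=l$ or $|x-x'|\ge2e^{-s}$, we deduce that
\begin{equation}\label{eq:two}
 \bE[D^0_{s,l}(x)D^0_{s,l}(x');Y_s(x')\ge b]
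 =\bE[D^0_{s,s}(x)D^0_{s,s}(x');Y_s(x')\ge b]\le C\sqrt s\,e^{2s-b}.
\end{equation}
Here we used that $ye^{-2y}\le e^{-b}$ for $y\ge b$, and that
$\bE[Y_s^+M_s]\le C\sqrt s$.

\emph{Convergence.} Let $\Omega$ be the event that $Y_t(x)>-h$ for all $x\in S$ and
$t\le2k$. Cover $S\times[j,j+1]$ by $Ce^{2j}$ boxes of spatial side $e^{-j}$. By
\eqref{eq:cov} and (T6),
\[
 \bP(\Omega^c)\le\sum_{j\le2k}Ce^{2j}\exp\Big(-\frac{(2j+h-C)^2}{2(j+C)}\Big)
 \le Cke^{-2h}.
\]
Let $I(x)=\one\{Y_t(x)>-h\text{ for all }t\le k\}$. The reflection principle under
the tilted law gives
\begin{equation}\label{eq:ballot}
 h\,\bE[M_k(x)I(x)]\le Ch^2/\sqrt k=Ck^{-1/10}.
\end{equation}
This proves that $h\int M_k\to0$. Now let $l\in[k,2k]$. Always
$I\,D^h_{k,l}\le D^{-h}_{2,l}$, and on $\Omega$ the quantity $Y_l^+M_l$ lies between
these two. The mean of their difference does not depend on $l$. At $l=k$ it is at
most $2h\,\bE[M_kI]$. So by \eqref{eq:ballot},
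\begin{equation}\label{eq:L1}
 \bE\Big[\Big|\int Y_l^+M_l-\int D^h_{k,l}\Big|;\,\Omega\Big]\le Ck^{-1/10}.
\end{equation}
The values of $D^h_{k,l}-D^h_{k,k}$ at $x$ and $x'$ are uncorrelated if
$|x-x'|\ge2e^{-k}$. For closer points, the mean of their product is at most
$\bE[D^h_{k,l}(x)D^h_{k,l}(x')]+\bE[D^h_{k,k}(x)D^h_{k,k}(x')]$. For $k\le s\le l$ we
have $D^h_{k,l}\le D^0_{s,l}\one\{Y_s\ge h\}$. So we may apply \eqref{eq:two} with
$b=h$, taking $s=\min\{l,\log(2/|x-x'|)\}$ in the first term and $s=l=k$ in the
second. Since $\int e^{2s}dx'\le Ck$ over the close points $x'$, we obtain
\[
 \bE\Big(\int D^h_{k,l}-\int D^h_{k,k}\Big)^2\le Ck^{3/2}e^{-h}.
\]
Combined with \eqref{eq:L1} at $l$ and at $k$, this gives
\[
 \bE\min\Big\{1,\Big|\int Y_l^+M_l-\int Y_k^+M_k\Big|\Big\}\le Ck^{-1/10},
 \qquad l\in[k,2k].
\]
This bound is summable along $k,2k,4k,\dots$. Hence $\int Y_k^+M_k$ is Cauchy in
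probability and has a finite limit.

\emph{Positivity.} Let
$\bar Z_k=\int Y_kM_k\one\{Y_t\ge t^{1/5}\text{ for all }t\in[2,k]\}$. A
three-dimensional Bessel process started at time $2$ from a large value $a$ stays
above $t^{1/5}$ forever with probability at least $1/2$. Indeed, by (T3), it fails to
do so during $[2^i,2^{i+1}]$ with probability at most
$C2^{i/5}\min\{1/a,2^{-i/2}\}$. By (T3) again, $\bE\bar Z_k\ge c$. Next,
\eqref{eq:two} with $l=k$, $s=\min\{k,\log(2/|x-x'|)\}$ and $b=s^{1/5}$ gives
$\bE\bar Z_k^2\le C$. Since $\bar Z_k\le\int Y_k^+M_k$, the Paley--Zygmund inequality
shows that the limit is positive with positive probability.

We now return to the original field on all of $\bT^2$. We have shown that
$\int(1+Y_k^+)M_k\to Z$ in probability, hence almost surely along a subsequence, and
that $\bP(Z>0)>0$. Expand $\Xi$ in the Fourier basis. Since
$\int|\nabla g_{x,t}|\le C$, deleting finitely many coordinates changes $\Phi$ by a
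bounded function of $(x,t)$. This changes $\int(1+Y_k^+)M_k$ by a factor that is
bounded above and below, uniformly in $k$. So $\{Z>0\}$ is a tail event up to a null
set, and it has probability one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:field}}
We use the coupling of Lemma \ref{lem:couple}. For $x'\in\bT^2$, let $x$ be the grid
point with $x'\in Q_x$, so that $W=\int e^{2n}w_x\,dx'$. For $x'$ outside a random set
$\cE$ of expected area at most $e^{-9k}$,
\begin{equation}\label{eq:yY}
 y_x=Y_k(x')-\tfrac12\log n+z+o(1).
\end{equation}
Both $e^{2n}w_x$ and $Y_k^+M_k$ are at most $e^{2k}$, so we may ignore $\cE$ in their
integrals. If $x'\notin\cE$ and $x$ is typical, then \eqref{eq:w} and \eqref{eq:yY}
give
\[
 e^{2n}w_x=(1+o(1))\,e^{-2z}\,Y_k^+(x')M_k(x').
\]
The other points $x'\notin\cE$ contribute nothing to $W$. Their contribution to
$\int Y_k^+M_k$ is at most
\[
 2h\int M_k+2ke^{-2k}+C(r^+)^2e^{2k-h},
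\]
where the three terms come from $y_x<h$, from $y_x>2k$, and from the remaining points
$x$, which are not regular. By Lemma \ref{lem:chaos}, this tends to $0$ in
probability, and $W$ converges in law to $e^{-2z}Z$.

It remains to prove \eqref{eq:atypical}. By \eqref{eq:extinct}, Lemma
\ref{lem:decouple}(a) and Lemma \ref{lem:crude}(b), the term $m^{-3}$ of $q$
contributes $O(n^2m^{-3})=o(1)$. Heights $y_x>2k$ contribute at most $2e^{-2k}$. For
$y<h$, the second term of $q(y)$ is at most $\frac{2h}m\one\{|y|\le h\}$. By
\eqref{eq:yY}, its contribution is at most
\[
 O(h)\int\bE\big[M_k(x');\,|Y_k(x')|\le2h\big]\,dx'+e^{2k+2h}e^{-9k}.
\]
By \eqref{eq:cov}, $\bE M_k(x')\le C$, and under the tilted law $Y_k(x')$ is Gaussian
with variance $k+O(1)$. So the last display is $O(h^2/\sqrt k)=o(1)$. \qed

\appendix
\section{Barrier estimates: Proof of Lemma \ref{lem:barrier}}\label{app}

By \eqref{eq:extinct}, $\sQ_y$ is the Doob transform of $\sP_y$ by $e^{-R_t^2/2t}$.
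So under $\sQ_y$, as $t$ decreases, $R$ has the negative drift $-1/(2R_t)-R_t/t$ until
it is absorbed. By It\^o's formula,
\[
 A_s:=sR_{1/s},\qquad s\ge1/m,
\]
is then a Bessel process of dimension $0$ started at $2+y/m$. This turns our barrier
problems into problems on a bounded time interval.

Let $\kappa\in\{1,-2\}$ and $3\le t\le m/2$. Put $s_0=1/m$, $s_1=1/t$,
$f(s)=2+\kappa s^{1-\gamma}$ and $U=A-f$. The event $\{U>0\text{ on }[s_0,s_1]\}$
equals $\cG_t$ when $\kappa=1$. When $\kappa=-2$ it equals
\[
 \cS_t:=\{R_s>2s-2s^\gamma\text{ for all }s\in[t,m]\}.
\]
On this event $A\ge1$ throughout $[s_0,s_1]$. The event is empty unless
$u_0:=U_{s_0}=(y-\kappa m^\gamma)/m$ is positive. In that case, Girsanov's theorem
and (T3) give, for any functional $\Psi\ge0$,
\begin{equation}\label{eq:gir}
 \sQ_y\big[\Psi(U);\,U>0\text{ on }[s_0,s_1]\big]
 =u_0\,\bE\big[\Psi(U)\,\cD/U_{s_1}\big].
\end{equation}
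On the right, $U_s=|(u_0,0,0)+\beta_{s-s_0}|$ for a three-dimensional Brownian motion
$\beta$, while $A=U+f$ and
\[
 \cD=\Big(\frac{A_{s_0}}{A_{s_1}}\Big)^{1/2}
 \exp\Big(-\frac38\int_{s_0}^{s_1}\frac{ds}{A_s^2}
 -\int_{s_0}^{s_1}f'\,dU-\frac12\int_{s_0}^{s_1}f'(s)^2\,ds\Big).
\]
The variable $\Gamma=\sup_{s\le1}s^{-1/4}|\beta_s|$ has Gaussian tails, and
$|U_s-u_0|\le\Gamma s^{1/4}$. Since $\gamma<1/4$, the quantity
\begin{equation}\label{eq:parts}
 \int_{s_0}^{s_1}f'\,dU
 =f'(s_1)(U_{s_1}-u_0)-\int_{s_0}^{s_1}f''(s)(U_s-u_0)\,ds
\end{equation}
is at most $C\Gamma$ in absolute value. So for $y\le m$ we have
$(1+A_{s_1}^2)\cD\le Ce^{C\Gamma}$, and also $u_0\le2q(y)$. Moreover,
$\bE U_s^{-2}\le C/(s-s_0)$. By H\"older's inequality, for $y\le m$ and any set $E$
of paths,
\begin{equation}\label{eq:holder}
 \sQ_y\big[1+A_{s_1}^2;\,U\in E,\,U>0\text{ on }[s_0,s_1]\big]
 \le C\sqrt t\,q(y)\,\bP(U\in E)^{1/4}.
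\end{equation}

\emph{Proof of (c).} Take $\kappa=1$. The second claim follows from
\eqref{eq:holder}, since $R_t=tA_{s_1}$. For the first, let $n\to\infty$ with any
choice of $y\in[h,2k]$. Then $s_0\to0$, $u_0\to0$ and $u_0/q(y)\to1$. Hence
$U\to|\beta|$ uniformly. By \eqref{eq:parts} and dominated convergence,
$\cD/U_{s_1}$ converges almost surely to a positive limit that does not depend on the
choice of $y$. It is bounded in $L^{3/2}$, so it also converges in $L^1$. The
variables $U_{s_1}$ have uniformly bounded densities. So, approximating $\psi$ by
continuous functions, we see that $\psi(tU_{s_1}+tf(s_1))$ converges in probability.
The claim now follows from \eqref{eq:gir}.

\emph{Proof of (a).} For all $t\ge3$ and all $y$ we have
$\sQ_y(\cS_t)\le Ct^3q(y)$, where $\cS_t$ is the sure event if $t>m$. This follows
from \eqref{eq:holder} when $t\le m/2$ and $y\le m$. It is trivial otherwise, since
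then $8t^3q(y)\ge1$.

On $\cA_j\setminus\cS_{j+1}$, let $\tau\in[j+1,m]$ be the highest level at which
$R_\tau\le2\tau-2\tau^\gamma$, and let $i=\lfloor\tau\rfloor-1$. Then
$j\le i\le m-1$, the event $\cS_{i+2}$ holds, and $R_\tau\le2i+4-2i^\gamma$. To
satisfy $\cA_j$, the process must then rise by at least $i^\gamma-4$ within two units
of time. Since its drift is negative, this has conditional probability at most
$Ce^{-ci^{2\gamma}}$. Therefore
\begin{equation}\label{eq:weak}
 \sQ_y(\cA_j\setminus\cS_{j+1})\le Cq(y)\sum_{i\ge j}i^3e^{-ci^{2\gamma}},
\end{equation}
and (a) follows.

\emph{Proof of (b).} By \eqref{eq:weak} with $j=J$, it suffices to bound
$\sQ_y(\cS_{J+1}\setminus\cG_K)$. Take $\kappa=-2$ and $t=J+1$. The failure of
$\cG_K$ means that $U_s\le3s^{1-\gamma}$ for some $s\in[1/m,1/K]$. By (T3), the
three-dimensional Bessel process does this during $[a,2a]$ with probability at most
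$6a^{1-\gamma}\,\bE U_a^{-1}$. This is at most $6m^\gamma/h=o(1)$ for $a=1/m$, and at
most $Ca^{1/2-\gamma}$ for $a\ge2/m$. Summing over $a=2^i/m\le1/K$ and using
\eqref{eq:holder}, we get
\[
 \sQ_y(\cS_{J+1}\setminus\cG_K)
 \le C\sqrt{\log K}\,\big(K^{\gamma-1/2}+o(1)\big)^{1/4}q(y)
 \le(\eta_K+o(1))\,q(y).
\]
This completes the proof of Lemma \ref{lem:barrier}. \qed

\end{document}
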